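\documentclass[10pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\newcommand{\gs}{\nabla^{\mathrm s}}
\newcommand{\ls}{\Delta^{\mathrm s}}
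\newcommand{\Diag}{\mathrm{Diag}}
\renewcommand{\bar}{\overline}

\title{Failure of synchronisation for reflected Brownian motion\\ in a bounded planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two reflected Brownian motions driven by the same planar noise are studied. A bounded domain is constructed in which their distance almost surely does not tend to zero, whatever the two distinct starting points. This answers a question of Burdzy, Chen and Jones. The boundary of the domain consists of disjoint circles and one point, and the reflected motion is pathwise unique. Convergence fails in probability as well, and the two-point motion has an invariant probability measure with no mass on the diagonal.

The proof transfers an exact property of a frozen system, the exterior of a single disc, to a domain with infinitely many holes. For the frozen system, the separation is shown to be a time-changed planar Brownian motion in suitable coordinates. This settles a second problem of the same authors: outside a disc, or any ellipse, the distance has lower limit zero and upper limit infinity.
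\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A stochastic system synchronises if trajectories exposed to one and the same noise path approach each other as time goes on. For Brownian motion with normal reflection in a planar domain $D$, the relevant pair of trajectories solves
\begin{equation}\label{eq:pair}
X_t=x+B_t+\int_0^t\nn(X_s)\,\dd L^X_s,\qquad
Y_t=y+B_t+\int_0^t\nn(Y_s)\,\dd L^Y_s .
\end{equation}
Here $B$ is a planar Brownian motion, $\nn$ is the inward unit normal, and $L^X,L^Y$ are the boundary local times. The pair is known as the synchronous coupling, or two-point motion. Its separation changes only at the boundary, where convex parts bring the particles together and concave parts can drive them apart.

Burdzy, Chen and Jones \cite{BCJ06} expressed the balance of these effects, for smooth bounded domains, by a scale-invariant number $\Lambda(D)$, and proved exponential synchronisation when $\Lambda(D)>0$. They computed that $\Lambda=0$ for the exterior of a disc or an ellipse. Among the questions they left open are the following two; see also \cite{Bur}.
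\begin{enumerate}[label=(Q\arabic*)]
\item \cite[Problem 2.1(i)]{BCJ06} Is there a bounded planar domain in which, with positive probability, $\limsup_{t\to\infty}|X_t-Y_t|>0$?
\item \cite[Problem 2.6]{BCJ06} In the exterior of a disc, does $|X_t-Y_t|\to0$ hold almost surely?
\end{enumerate}
We show that the answer to (Q1) is yes and the answer to (Q2) is no. The first answer is deduced from the mechanism behind the second.

The route between them resembles the transfer principle of Gess, Gvalani and Hu \cite{GGH26}. They determine the two-point behaviour of a McKean--Vlasov equation from that of a limiting frozen equation, and use ergodic information on a single particle to carry it over. We freeze the geometry instead of the law: seen from a very small hole, a domain looks like the exterior of a disc. The property carried over is the absence of contraction.

\paragraph{The frozen system.}
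Identify $\RR^2$ with $\CC$. Outside the unit disc, the map $\Theta(z)=z+1/\bar z$ is harmonic and has zero normal derivative on the circle. Its holomorphic part is the identity, so that part of the noise cancels in a difference:
\begin{equation}\label{eq:introconformal}
\dd\big(\Theta(X_t)-\Theta(Y_t)\big)=-\big(\bar X_t^{\,-2}-\bar Y_t^{\,-2}\big)\,\dd\bar B_t .
\end{equation}
Thus $\Theta(X)-\Theta(Y)$ is a conformal local martingale. In Theorem~\ref{thm:exterior} we deduce that the particles never meet and that, almost surely,
\[
\liminf_{t\to\infty}|X_t-Y_t|=0,\qquad \limsup_{t\to\infty}|X_t-Y_t|=\infty .
\]
The same holds outside every ellipse.

\paragraph{Bounded domains.}
Our main result, Theorem~\ref{thm:main}, concerns the unit disc $\DD$ with a sequence of well-separated circular holes accumulating at the centre. A concrete case is
\begin{equation}\label{eq:example}
D_N=\DD\setminus\Big(\{0\}\cup\bigcup_{j\ge N}\bar B\big(j^{-1},j^{-5}\big)\Big),\qquad N\text{ large}.
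\end{equation}
The origin is never visited, so \eqref{eq:pair} has a unique strong solution. We prove that there is $r_0>0$ such that, for all distinct starting points,
\[
\limsup_{t\to\infty}|X_t-Y_t|\ge r_0\qquad\text{almost surely}.
\]
The holes in \eqref{eq:example} can be confined to an arbitrarily small neighbourhood of the centre. Without them, the distance is non-increasing and decays exponentially.

The idea is that, by \eqref{eq:introconformal}, a circular hole contributes fluctuations but no drift to a suitably corrected logarithm of the distance. By scale invariance, all holes that are larger than the current separation contribute fluctuations at a comparable average rate. The outer circle and the interaction between the holes contribute only a bounded drift. As the particles approach each other, more and more holes take part, and the fluctuations overcome the drift.

Question (Q1) is posed in \cite{BCJ06} for general domains, with the caveat that the coupling must be well defined. Our domains have infinitely many holes and one non-smooth boundary point. We make no claim about \cite[Problem 2.1(ii)]{BCJ06}, which asks for a smooth bounded domain with $\Lambda(D)<0$.

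\subsection{Relevance to invariant measures of the two-point motion}

Let $\mu$ be the uniform law on $D$. Its image $\mu_\Delta$ under $z\mapsto(z,z)$ is invariant for the two-point motion. Whether there are other invariant laws matters in sampling, where the variance of estimators built from two runs with common noise depends on their joint equilibrium \cite{LPP15,GGH26}. In the non-synchronising example of \cite[Section 3.3]{GGH26}, a second equilibrium is produced by a symmetry of the coefficients. For \eqref{eq:example} we obtain one from a recurrence estimate: for some $C,\alpha>0$ and all $x\ne y$,
\[
\limsup_{T\to\infty}\frac1T\int_0^T\PP\big(|X_t-Y_t|\le r\big)\,\dd t\le C\big(\log(1/r)\big)^{-\alpha},\qquad 0<r<\tfrac12 .
\]
In particular, the law of $(X_t,Y_t)$ does not converge to $\mu_\Delta$.

\subsection{Overview of earlier work}

\paragraph{Literature on synchronous couplings.}
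Cranston and Le Jan proved that the two particles do not meet in finite time in a disc \cite{CLJ89} and in a class of convex domains \cite{CLJ90}. Burdzy and Chen \cite{BC02} proved that the distance tends to zero in polygonal domains, with any finite number of holes, and in lip domains. The closest work to ours is \cite{BCJ06}. For bounded $C^4$ domains satisfying mild non-degeneracy conditions, it is shown there that $t^{-1}\log|X_t-Y_t|\to-\Lambda(D)/(2|D|)$ if $\Lambda(D)>0$, and that this covers all such domains with at most one hole. The possibility of using many small, well-separated holes is also raised there. Discs are set aside because they have $\Lambda=0$; our point is that this value suffices once there are infinitely many of them. In dimension three, Burdzy, Chen and Pal \cite{BCP13} proved non-convergence outside a small ball in a flat torus.

\paragraph{Literature on synchronisation by noise.}
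For stochastic flows without boundary, synchronisation is commonly derived from ergodicity, local stability and a reachability property of the two-point motion \cite{Bax91,FGS17,GGH26}. Local stability usually comes from a negative top Lyapunov exponent. Our argument uses neither Lyapunov exponents nor a linearised flow, and works with the two particles at positive distance.

\paragraph{Classical tools.}
The map $z+1/\bar z$ is the Neumann corrector of a disc, familiar from potential flow past a cylinder. Its version for ellipses is built from the Schwarz function \cite{Dav74}. We correct test functions at the holes by inversion, as in Milne-Thomson's circle theorem \cite{MT40}. The comparison of a bounded drift with a growing variance is in the spirit of Lamperti's recurrence criteria \cite{Lam60}.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} fixes notation and lists the standard facts that we use. Section~\ref{sec:frozen} treats the frozen system and answers (Q2). In Section~\ref{sec:bounded} we construct the two-point motion in perforated discs, prove the transfer estimate, and answer (Q1).

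\section{Preliminaries}\label{sec:prelim}

We write $B(z,r)$ for an open disc, $\DD=B(0,1)$, and $\partial,\bar\partial$ for the complex derivatives, so that $\Delta=4\partial\bar\partial$. The Brownian motion $B$ is complex valued with independent standard coordinates. Stopping times refer to its augmented filtration.

A solution of the Skorokhod equation in $D$ started at $x$ is a continuous adapted process $X$ in $\bar D$ satisfying the first equation in \eqref{eq:pair}. Here $L^X$ is continuous and non-decreasing, starts at zero, and increases only when $X\in\partial D$. We use the following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item Let $D$ be a bounded domain with smooth boundary, or the exterior of an ellipse. For each $x\in\bar D$ and each continuous driving path, the Skorokhod equation has a unique solution. It is adapted, and depends continuously on $x$, uniformly on bounded time intervals \cite{LS84,Sai87}.
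\item In a bounded domain with smooth boundary, the uniform law is invariant for reflected Brownian motion \cite{BH91}.
\item If $\dd Z_t=H_t\,\dd\bar B_t$ with $H$ continuous and adapted, then $Z_t=\beta(\int_0^t|H_s|^2\dd s)$ for a planar Brownian motion $\beta$ started at $Z_0$, possibly on an enlarged probability space \cite[Chapter V, \S2]{RY99}.
\end{enumerate}

\begin{definition}[Synchronisation]
The coupling \eqref{eq:pair} \emph{synchronises} from $(x,y)$ if $|X_t-Y_t|\to0$ almost surely. It \emph{synchronises weakly} from $(x,y)$ if this convergence holds in probability.
\end{definition}

The second property is the two-point consequence of weak synchronisation in the sense of \cite{FGS17,GGH26}.

For a smooth function $U(x,y)$, let $\gs U$ and $\ls U$ be the gradient and Laplacian of $z\mapsto U(x+z,y+z)$ at $z=0$. We say that $U$ satisfies the \emph{Neumann conditions} if its normal derivative in $x$ vanishes for $x\in\partial D$, and likewise in $y$. It\^o's formula then has no boundary terms:
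\begin{equation}\label{eq:ito}
\dd U(X_t,Y_t)=\gs U(X_t,Y_t)\cdot\dd B_t+\tfrac12\ls U(X_t,Y_t)\,\dd t ,
\end{equation}
for as long as the pair stays in the region where $U$ is smooth and satisfies these conditions.

\section{The frozen system: exterior of a disc or an ellipse}\label{sec:frozen}

\begin{theorem}\label{thm:exterior}
Let $D$ be the exterior of a disc or an ellipse, and let $x,y\in\bar D$ be distinct. Almost surely, $X_t\neq Y_t$ for all $t\ge0$, and
\[
\liminf_{t\to\infty}|X_t-Y_t|=0,\qquad\limsup_{t\to\infty}|X_t-Y_t|=\infty .
\]
\end{theorem}

\begin{proof}
After a similarity transformation, $\bar D$ is the image of $\{|\zeta|\ge1\}$ under $z=\zeta+a/\zeta$ for some $a\in[0,1)$. The disc corresponds to $a=0$. This map is conformal and bi-Lipschitz, and we write $\zeta(z)$ for its inverse.

\smallskip\noindent\textbf{Step (i): a conformal martingale.}
With $\zeta=\zeta(z)$, put $S(z)=1/\zeta+a\zeta$ and
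\[
\Theta(z)=z+\bar{S(z)}=T\big(\zeta+1/\bar\zeta\,\big),\qquad T(w)=w+a\bar w .
\]
The real-linear map $T$ is invertible. The map $\zeta\mapsto\zeta+1/\bar\zeta$ preserves rays and sends the radius $r$ to $r+1/r$. It is Lipschitz and injective on $\{|\zeta|\ge1\}$, it moves points by at most $1$, and its inverse is uniformly continuous. Consequently, for $z,z'\in\bar D$,
\begin{equation}\label{eq:comparison}
C^{-1}|\Theta(z)-\Theta(z')|\le|z-z'|\le C\big(1+|\Theta(z)-\Theta(z')|\big),
\end{equation}
and $\Theta$ is injective with uniformly continuous inverse.

The derivative of $r+1/r$ vanishes at $r=1$, and the conformal map takes radial directions to normal ones. Hence $\Theta$ has zero normal derivative on $\partial D$. Since $S$ is holomorphic, It\^o's formula gives $\dd\Theta(X_t)=\dd B_t+\bar{S'(X_t)}\,\dd\bar B_t$. Therefore $Z_t=\Theta(X_t)-\Theta(Y_t)$ satisfies
\[
\dd Z_t=\bar{\big(S'(X_t)-S'(Y_t)\big)}\,\dd\bar B_t .
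\]
By (F3), $Z_t=\beta(A_t)$ with $A_t=\int_0^t|S'(X_s)-S'(Y_s)|^2\dd s$ and $\beta(0)=Z_0\ne0$. Planar Brownian motion does not hit the origin, so the particles never meet.

\smallskip\noindent\textbf{Step (ii): recurrence of one particle.}
The function $\log|\zeta(z)|$ is harmonic and vanishes on $\partial D$. By Skorokhod's lemma, $\log|\zeta(X_t)|$ is a reflected Brownian motion on $[0,\infty)$ run with the clock $\int_0^t|\zeta'/\zeta|^2(X_s)\,\dd s$. The rate of this clock is bounded above and below by positive constants on bounded sets. If the clock had a finite limit, then $X$ would stay bounded, which would force the clock to diverge. So it diverges. It follows that, almost surely, $X$ spends infinite time in $\{R\le|\zeta|\le2R\}$ for every integer $R\ge1$.

\smallskip\noindent\textbf{Step (iii): $A_\infty=\infty$.}
On the event $\{A_\infty<\infty\}$, the path $Z$ stays in the compact set $\beta([0,A_\infty])$, which avoids $0$. Write $\xi_t=\zeta(X_t)$ and $\xi'_t=\zeta(Y_t)$. By \eqref{eq:comparison}, there are random constants with $0<c_1\le|\xi_t-\xi_t'|\le c_2<\infty$ for all $t$. Since $S'=(a\zeta^2-1)/(\zeta^2-a)$,
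\[
|S'(X_t)-S'(Y_t)|=\frac{(1-a^2)\,|\xi_t-\xi'_t|\,|\xi_t+\xi'_t|}{|\xi_t^2-a|\,|\xi_t'^{\,2}-a|}.
\]
Take an integer $R>c_2$. When $R\le|\xi_t|\le2R$, we have $|\xi_t+\xi_t'|\ge R$ and $|\xi_t'|\le3R$, so the right-hand side is bounded below by a positive constant. Step (ii) now gives $A_\infty=\infty$, a contradiction.

Thus $Z$ runs through the whole path of $\beta$, and so $\liminf|Z_t|=0$ and $\limsup|Z_t|=\infty$. The claim follows from \eqref{eq:comparison} and the uniform continuity of $\Theta^{-1}$.
\end{proof}

\section{Failure of synchronisation in bounded domains}\label{sec:bounded}

\subsection{Perforated discs and main result}

The number $\kappa\in(0,1/100]$ below is a small universal constant, fixed in the course of the proofs.

\begin{assumption}\label{ass:holes}
We are given points $z_j\to0$ and positive numbers $d_j,\eps_j$, $j\ge1$, such that
\begin{enumerate}[(a)]
\item the discs $B(z_j,4d_j)$ are pairwise disjoint and contained in $B(0,1/3)\setminus\{0\}$;
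\item $\eps_j\le\kappa d_j^2$ for all $j$.
\end{enumerate}
\end{assumption}

Define the holes, the domain and the state space by
\[
K_j=\bar B(z_j,\eps_j),\qquad D=\DD\setminus\Big(\{0\}\cup\bigcup_{j\ge1}K_j\Big),\qquad E=\bar D\setminus\{0\}.
\]
The holes are disjoint and accumulate only at $0$. Hence $D$ is bounded, open and connected, and its boundary is smooth away from $0$. Let $\mu$ be the uniform law on $D$ and $\Diag=\{(z,z):z\in E\}$.

\begin{theorem}\label{thm:main}
There is a universal $\kappa>0$ for which Assumption~\ref{ass:holes} implies the following.
\begin{enumerate}[label=\upshape(\roman*)]
\item For each $x\in E$, the Skorokhod equation in $D$ has a pathwise unique strong solution, and it never visits $0$. The law $\mu$ is invariant. If $x\neq y$, then almost surely $X_t\ne Y_t$ for all $t\geq 0$.
\item If $\log(1/\eps_j)=o(j)$, there is $r_0>0$ such that, for all distinct $x,y\in E$,
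\[
\limsup_{t\to\infty}|X_t-Y_t|\ge r_0\qquad\text{almost surely}.
\]
\item If $\log(1/\eps_j)=O(j^\gamma)$ for some $\gamma\in(0,1)$, there are $C,\alpha>0$ such that, for all distinct $x,y\in E$ and all $r\in(0,1/2)$,
\begin{equation}\label{eq:cesaro}
\limsup_{T\to\infty}\frac1T\int_0^T\PP\big(|X_t-Y_t|\le r\big)\,\dd t\le C\big(\log(1/r)\big)^{-\alpha}.
\end{equation}
In particular, the coupling does not synchronise weakly from any pair of distinct points. Moreover, the two-point motion has an invariant probability measure $\pi$ with both marginals equal to $\mu$ and $\pi(\Diag)=0$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:onepoint} contains the estimates for one particle, and Section~\ref{sec:transfer} the transfer from the frozen system. They are combined in Sections~\ref{sec:exit} and~\ref{sec:proof}. Until Section~\ref{sec:proof}, the letter $C$ denotes constants that depend neither on $\kappa$ nor on the configuration of holes.

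\subsection{Generation of the two-point motion and an occupation estimate}\label{sec:onepoint}

Around the $i$-th hole we distinguish the \emph{core} $\{\eps_i\le|z-z_i|\le d_i\}$, the \emph{shell} $\{d_i\le|z-z_i|\le2d_i\}$, and the annulus
\[
A_i=\{2\eps_i\le|z-z_i|\le3\eps_i\},
\]
which lies in the core. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_i(z)=\chi(|z-z_i|/d_i)$, and let
\[
\iota_i(z)=z_i+\frac{\eps_i^2}{\bar{z-z_i}}
\]
be the inversion in $\partial K_i$. For a smooth function $h$ on $\bar\DD\setminus\{0\}$, define
\begin{equation}\label{eq:N}
\mathcal Nh(z)=h(z)+\sum_{i\ge1}\chi_i(z)\big(h(\iota_i(z))-h(z_i)\big),\qquad z\in E .
\end{equation}
The terms of the sum have disjoint supports, and the sum is locally finite on $E$. So $\mathcal Nh$ is smooth on $E$, and it equals $h$ for $|z|\ge1/3$. Inversion fixes $\partial K_i$ and reverses the normal derivative there. Hence
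\begin{equation}\label{eq:neumann}
\partial_{\nn}\mathcal Nh=0\qquad\text{on }\partial K_i,\quad i\ge1 .
\end{equation}

\begin{lemma}\label{lem:N}
Suppose that $h$ is real valued and that, on each $K_i$, we have $\Delta h=-2$, $|\nabla h|\le C_0/d_i$ and $|\nabla^2h|\le C_0/d_i^2$. Then, on $E$,
\[
|\mathcal Nh-h|\le C_0,\qquad -2-CC_0\kappa^2\le\Delta(\mathcal Nh-h)\le CC_0\kappa^2 .
\]
\end{lemma}

\begin{proof}
Let $f=h\circ\iota_i-h(z_i)$. Since $\iota_i$ maps $E$ into $K_i$, we have $|f|\le C_0\eps_i/d_i\le C_0$. On the core, $\chi_i=1$ and
\[
\Delta f=\frac{\eps_i^4}{|z-z_i|^4}\,(\Delta h)\circ\iota_i\in[-2,0].
\]
On the shell, $|\nabla^k(\iota_i-z_i)|\le C\eps_i^2d_i^{-1-k}$ for $k=0,1,2$. The chain rule gives $|\nabla^kf|\le CC_0\eps_i^2d_i^{-2-k}$ for these $k$. Therefore $|\Delta(\chi_if)|\le CC_0\eps_i^2d_i^{-4}\le CC_0\kappa^2$ there.
\end{proof}

We apply this to the Neumann function of the unit disc, smoothed at its pole when the pole is the centre of a hole. Fix a smooth function $\lambda$ on $[0,\infty)$ with $\lambda=0$ on $[0,2]$ and $\lambda(s)=\log s$ for $s\ge3$. Set
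\[
h_0(z)=\log|z|-\frac{|z|^2}2,\qquad
h_j(z)=\lambda\Big(\frac{|z-z_j|}{\eps_j}\Big)+\log|1-\bar z_jz|-\frac{|z|^2}2,\quad j\ge1 .
\]
These functions have zero normal derivative on $\partial\DD$. Indeed, for $|z|=1$ and $|a|<1$, the radial derivative of $\log|z-a|+\log|1-\bar az|$ is $\operatorname{Re}\big(\frac z{z-a}-\frac a{z-a}\big)=1$.

We have $\Delta h_0=-2$ away from $0$. For $j\geq1$, we have $\Delta h_j=-2$ outside $A_j$ and $|\Delta h_j|\le C\eps_j^{-2}$ on $A_j$. The hole $K_i$ lies at distance at least $3d_i$ from $0$ and from every $z_j$ with $j\ne i$, and the term containing $\lambda$ in $h_i$ vanishes on $K_i$. Thus every $h_j$, $j\ge0$, satisfies the hypothesis of Lemma~\ref{lem:N} with a universal $C_0$.

Let $G_j=\mathcal Nh_j$. These functions have zero normal derivative on all of $\partial D\setminus\{0\}$. For $\kappa$ small enough, they satisfy on $E$
\begin{align}
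\big|G_0-\log|z|\big|&\le C, & \Delta G_0&\ge-5,\label{eq:G0}\\
|G_j|&\le C\log(1/\eps_j), & \Delta G_j&\le C\eps_j^{-2}\one_{A_j}-1,\qquad j\ge1.\label{eq:Gj}
\end{align}

\begin{lemma}[Well-posedness]\label{lem:wellposed}
For $x\in E$, the Skorokhod equation in $D$ has a pathwise unique strong solution, which stays in $E$ for all time. The law $\mu$ is invariant. The two-point motion is a strong Markov process on $E^2$, and its semigroup preserves bounded continuous functions.
\end{lemma}

\begin{proof}
Let $D^{m}=\DD\setminus\bigcup_{j\le m}K_j$, and let $X^m$ be the solution in this smooth domain given by (F1). The domains $D$ and $D^m$ agree outside $\bar B(0,r_m)$, where $r_m=\sup_{j>m}(|z_j|+\eps_j)\to0$. By uniqueness, the processes $X^m$ are consistent up to their entrance times into these discs. They define a solution $X$ in $D$ up to the time $\lim_{r\to0}T_r$, where $T_r=\inf\{t:|X_t|\le r\}$. Any other solution agrees with $X$ up to that time.

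For $r<|x|$, It\^o's formula and \eqref{eq:G0} give
\[
G_0(x)-\tfrac52t\le\EE\, G_0(X_{t\wedge T_r})\le C-\log(1/r)\,\PP(T_r\le t).
\]
Hence $\PP(T_r\le t)\to0$ as $r\to0$, for each $t$. So $X$ is defined for all time and avoids $0$.

Almost surely, $X$ agrees on $[0,t]$ with $X^m$, and stays at positive distance from $\bar B(0,r_m)$, once $m$ is large. By (F1), $X_t$ is therefore almost surely continuous in the starting point at each given $x\in E$. This proves the assertion on the semigroup. The strong Markov property follows from pathwise uniqueness. Finally, let $f$ be bounded and measurable on $\bar\DD$. By (F2),
\[
\int_{D^m}\EE_xf(X^m_t)\,\dd x=\int_{D^m}f(x)\,\dd x .
\]
Letting $m\to\infty$ and using dominated convergence shows that $\mu$ is invariant.
\end{proof}

The next lemma says that the particle visits each hole at a rate that does not depend on its size, apart from a logarithmic delay.

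\begin{lemma}[Occupation estimate]\label{lem:occupation}
For every $j\ge1$, every $x\in E$ and every stopping time $\tau$,
\[
\EE\tau\le C\log(1/\eps_j)+C\eps_j^{-2}\,\EE\int_0^\tau\one_{A_j}(X_s)\,\dd s .
\]
\end{lemma}

\begin{proof}
Apply It\^o's formula to $G_j(X)$ up to the time $\tau'=\tau\wedge t\wedge T_r$ and use \eqref{eq:Gj}:
\[
-2\sup_E|G_j|\le\frac12\,\EE\int_0^{\tau'}\big(C\eps_j^{-2}\one_{A_j}(X_s)-1\big)\,\dd s .
\]
Rearrange, and let $r\to0$ and $t\to\infty$.
\end{proof}

\subsection{Transfer from the frozen system}\label{sec:transfer}

Applying \eqref{eq:N} to the identity map gives
\[
\Theta(z)=z+\sum_{i\ge1}g_i(z),\qquad g_i(z)=\chi_i(z)\,\frac{\eps_i^2}{\bar{z-z_i}} .
\]
On each core, this is the map of Section~\ref{sec:frozen} for the exterior of $K_i$. By \eqref{eq:neumann}, its normal derivative vanishes on every hole. The next lemma shows that the martingale property of the frozen system survives up to a bounded error, however close the two particles are.

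\begin{lemma}\label{lem:theta}
Let $\kappa$ be small enough. For distinct $x,y\in E$, put $v=x-y$ and $Z=\Theta(x)-\Theta(y)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item $0<|Z|\le2|v|$. Also $|Z|\ge|v|/2$, unless $x$ and $y$ both lie in $B(z_i,2\eps_i)$ for some $i$.
\item $\big|\ls\log|Z|\big|\le C$ and $\big|\gs\log|Z|\big|\le C/|Z|$.
\item If $x\in A_j$ and $|Z|\le\eps_j/4$, then $\big|\gs\log|Z|\big|\ge1/(63\eps_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=\partial\Theta(x)-\partial\Theta(y)$ and $Q=\bar\partial\Theta(x)-\bar\partial\Theta(y)$. Wherever $Z\neq0$,
\begin{equation}\label{eq:logZ}
\ls\log|Z|=\operatorname{Re}\Big(\frac{\ls Z}{Z}-\frac{4PQ}{Z^2}\Big),\qquad
\big|\gs\log|Z|\big|=\Big|\frac PZ+\frac{\bar Q}{\bar Z}\Big| .
\end{equation}
We record three properties of $g_i$. On $E$, we have $|g_i|\le\eps_i$ and $|\nabla g_i|\le C$. On the core, $g_i$ is antiholomorphic, so $\partial g_i=\Delta g_i=0$. Finally,
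\begin{equation}\label{eq:gi}
|\nabla^kg_i(z)|\le C\eps_i^2d_i^{-1-k}\le C\kappa^2d_i^{3-k}\qquad\text{for }|z-z_i|\ge d_i/2,\quad k=1,2,3 .
\end{equation}
In particular $|P|+|Q|\le C$, which gives the gradient bound in (ii) once $Z\ne0$ is known.

\smallskip\noindent\textbf{Case 1: $x$ and $y$ lie in the same core, with index $i$.}
Write $\tilde x=x-z_i$ and $\tilde y=y-z_i$. Then
\[
|Z-v|=\frac{\eps_i^2}{|\tilde x||\tilde y|}\,|v| .
\]
This is at most $|v|$, and at most $|v|/2$ if one of $|\tilde x|,|\tilde y|$ is at least $2\eps_i$. On the core, $\Theta$ preserves rays from $z_i$ and acts on the radius by the strictly increasing map $r\mapsto r+\eps_i^2/r$. So $Z\ne0$, and (i) holds. Since $P=0$ and $\ls Z=0$, \eqref{eq:logZ} gives $\ls\log|Z|=0$.

\smallskip\noindent\textbf{Case 2: no core contains both points.}
Call $i$ active if $x$ or $y$ lies in $B(z_i,2d_i)$. At most two indices are active, and the others do not contribute to $Z$, $P$, $Q$ or $\ls Z$.

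Suppose first that $|v|\le d_i/2$ for some active $i$. One of the two points has distance more than $d_i$ from $z_i$, and one has distance less than $2d_i$. Hence the segment $[x,y]$ lies in $\{d_i/2\le|z-z_i|\le5d_i/2\}$, and $i$ is the only active index. By \eqref{eq:gi},
\[
|Z-v|+|P|+|Q|+|\ls Z|\le C\kappa^2|v| .
\]
Otherwise, $d_i<2|v|$ for every active $i$. On $E$, the properties above give $|g_i|\le\kappa d_i^2$, $|\partial g_i|\le Cd_i^2$ and $|\Delta g_i|\le Cd_i$. Hence
\[
|Z-v|\le C\kappa|v|,\qquad|P|\le C|v|^2,\qquad|Q|\le C,\qquad|\ls Z|\le C|v| .
\]
In both situations, for $\kappa$ small, we have $|Z-v|\le|v|/2$, $|PQ|\le C|v|^2$ and $|\ls Z|\le C|v|$. This proves (i), and (ii) follows from \eqref{eq:logZ}.

\smallskip\noindent\textbf{Proof of (iii).}
Since $x\in A_j$, part (i) gives $|v|\le2|Z|\le\eps_j/2$. So we are in Case 1, with $|\tilde x|\le3\eps_j$, $|\tilde y|\le\frac72\eps_j$ and $|\tilde x+\tilde y|\ge\frac72\eps_j$. Therefore $P=0$ and
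\[
|Q|=\frac{\eps_j^2\,|v|\,|\tilde x+\tilde y|}{|\tilde x|^2|\tilde y|^2}\ge\frac{2|v|}{63\,\eps_j}\ge\frac{|Z|}{63\,\eps_j}.
\]
The claim follows from \eqref{eq:logZ}.
\end{proof}

The constant $\kappa$ is now fixed. It remains to account for the outer circle. The result is a function $W$ that measures closeness to the diagonal on a logarithmic scale.

\begin{proposition}[Transfer estimate]\label{prop:transfer}
There are a universal constant $w_*\ge1$ and a continuous function $W:E^2\setminus\Diag\to[w_*,\infty)$ with the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item $W(x,y)\ge\log\dfrac1{4|x-y|}$.
\item On $\{W>w_*\}$, the function $W$ is smooth and satisfies the Neumann conditions, and
\[
|\ls W|\le C,\qquad|\gs W|\le Ce^{W}.
\]
\item If $x\in A_j$, $W(x,y)>w_*$ and $W(x,y)\ge\log(4/\eps_j)$, then $|\gs W(x,y)|\ge1/(63\eps_j)$.
\end{enumerate}
\end{proposition}

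\begin{proof}
The map $\Psi(z)=z/(1+|z|^2)$ is smooth and injective on $\bar\DD$, and its normal derivative vanishes on $\partial\DD$. For distinct $x,y\in\bar\DD$ and $v=x-y$, set
\begin{equation}\label{eq:F}
F(x,y)=\log\frac{|\Psi(x)-\Psi(y)|}{|v|}
=\log\Big|1-xy\,\frac{\bar v}v\Big|-\log(1+|x|^2)-\log(1+|y|^2).
\end{equation}
The second expression follows from $x(1+|y|^2)-y(1+|x|^2)=v-xy\bar v$. Note that $F\le\log2$. Fix a smooth $\eta:\CC\to[0,1]$ with $\eta=0$ for $|z|\le3/5$ and $\eta=1$ for $|z|\ge4/5$. For $x,y\in E$ with $0<|v|<1/10$, define the smooth function
\[
U(x,y)=\log|\Theta(x)-\Theta(y)|+\eta(x)F(x,y).
\]
By Lemma~\ref{lem:theta}(i), $U\le\log(4|v|)$.

\smallskip\noindent\textbf{Step (i): the region $|x|<3/5$.}
Here $U=\log|Z|$, and neither point is on $\partial\DD$. The Neumann conditions hold by \eqref{eq:neumann}. Lemma~\ref{lem:theta}(ii) gives $|\ls U|\le C$ and $|\gs U|\le Ce^{-U}$.

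\smallskip\noindent\textbf{Step (ii): the region $|x|>1/2$.}
Here $|y|>2/5$, so $\Theta$ is the identity near both points and $U=\log|v|+\eta(x)F$. A common translation of $x$ and $y$ leaves $v$ unchanged. Under such a translation, the first term on the right of \eqref{eq:F} is the logarithm of the modulus of a non-vanishing holomorphic function. Hence $|\ls F|\le C$.

If $|x|\le4/5$, then $|y|\le9/10$. In this case neither point is on $\partial D$, and both $F$ and $\gs F$ are bounded because $|xy|\le18/25$. So $|\ls U|+|\gs U|\le C$. If $|x|>4/5$, then $U=\log|\Psi(x)-\Psi(y)|$. In this case the Neumann conditions hold, $|\ls U|=|\ls F|\le C$, and $|\gs U|\le Ce^{-U}$.

\smallskip\noindent\textbf{Step (iii): truncation.}
For $1/20\le|v|<1/10$, Lemma~\ref{lem:theta}(i) gives $|Z|\ge|v|/2$, since $4\eps_i<1/20$ for all $i$. On this set $F$ is bounded below by a universal constant, by compactness and the injectivity of $\Psi$. Choose $w_*\ge1$ so that $-U<w_*$ there, and put
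\[
W=\max\{-U,w_*\}\quad\text{if }|v|<1/10,\qquad W=w_*\quad\text{if }|v|\ge1/10 .
\]
Then $W$ is continuous. Property (i) follows from $U\le\log(4|v|)$ and $w_*\ge1>\log(10/4)$. Property (ii) follows from Steps (i) and (ii). Under the hypotheses of (iii), we have $|Z|=e^{-W}\le\eps_j/4$, so Lemma~\ref{lem:theta}(iii) applies.
\end{proof}

\subsection{Exit times near the diagonal}\label{sec:exit}

Write $W_t=W(X_t,Y_t)$. By \eqref{eq:ito} and Proposition~\ref{prop:transfer}(ii), while $w_*<W_t<\infty$ we have
\begin{equation}\label{eq:dW}
\dd W_t=\dd M_t+b_t\,\dd t,\qquad|b_t|\le C,\qquad\frac{\dd\langle M\rangle_t}{\dd t}=|\gs W(X_t,Y_t)|^2\le Ce^{2W_t},
\end{equation}
where $M$ is a continuous local martingale. For $w>2w_*$, let $\tau_w$ be the exit time of $W_t$ from $(w/2,2w)$. Define
\[
t(w)=\sup\EE\tau_w,\qquad p(w)=\sup\PP\big(\tau_w<\infty,\ W_{\tau_w}=2w\big),
\]
where the suprema are over starting pairs with $W(x,y)=w$. Finally, put
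\[
\ell_J=\max_{j\le J}\log(1/\eps_j).
\]

\begin{proposition}\label{prop:exit}
There is a universal constant $C_1$ such that, if $w>2w_*$ and the integer $J\ge C_1w$ satisfies $\ell_J\le w/2-\log4$, then
\[
t(w)\le C_1\Big(\ell_J+\frac{w^2}J\Big),\qquad p(w)\le\frac13+C_1\frac{t(w)}w .
\]
\end{proposition}

\begin{proof}
Start with $W_0=w$, and let $\tau=\tau_w\wedge t$ for some $t<\infty$. Up to time $\tau$, the rate in \eqref{eq:dW} is bounded, so $M$ is a square-integrable martingale. Also $|W_s-w|\le w$ for $s\le\tau$. It\^o's formula for $(W_s-w)^2$ gives
\begin{equation}\label{eq:qvupper}
\EE\langle M\rangle_\tau\le w^2+Cw\,\EE\tau .
\end{equation}
For $s<\tau$ and $j\le J$, we have $W_s>w/2\ge\log(4/\eps_j)$. The annuli $A_j$ are disjoint, so Proposition~\ref{prop:transfer}(iii) yields
\[
\langle M\rangle_\tau\ge63^{-2}\sum_{j\le J}\eps_j^{-2}\int_0^\tau\one_{A_j}(X_s)\,\dd s .
\]
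Sum Lemma~\ref{lem:occupation} over $j\le J$ and use \eqref{eq:qvupper}:
\[
J\,\EE\tau\le CJ\ell_J+C\,\EE\langle M\rangle_\tau\le CJ\ell_J+Cw^2+Cw\,\EE\tau .
\]
If $C_1$ is large enough, the last term is at most $\frac12J\,\EE\tau$. Absorbing it and letting $t\to\infty$ proves the first bound.

In particular, $\tau_w<\infty$ almost surely. By optional stopping in \eqref{eq:dW},
\[
\frac w2+\frac{3w}2\,\PP(W_{\tau_w}=2w)=\EE W_{\tau_w}\le w+C\,\EE\tau_w ,
\]
which gives the second bound.
\end{proof}

\begin{corollary}\label{cor:exit}
If $\log(1/\eps_j)=o(j)$, then $t(w)=o(w)$ and $\limsup_{w\to\infty}p(w)\le1/3$. If $\log(1/\eps_j)=O(j^\gamma)$ with $\gamma\in(0,1)$, then moreover $t(w)=O(w^\beta)$, where $\beta=2\gamma/(1+\gamma)<1$.
\end{corollary}

\begin{proof}
In the first case, take $J=\lceil Rw\rceil$ with $R\ge C_1$ fixed. Then $\ell_J=o(w)$, so Proposition~\ref{prop:exit} applies for large $w$ and gives $\limsup t(w)/w\le C_1/R$. Let $R\to\infty$. In the second case, take $J=\lceil w^{2/(1+\gamma)}\rceil$. Then $J/w\to\infty$, and both $\ell_J$ and $w^2/J$ are $O(w^\beta)$.
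\end{proof}

\subsection{Proof of the main result}\label{sec:proof}

From here on, constants may depend on the configuration of holes, but not on the starting points unless indicated.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step (i): the particles do not meet.}
Set $W=\infty$ on the diagonal. By Proposition~\ref{prop:transfer}(i), $W_t$ is then a continuous process with values in $[w_*,\infty]$. Suppose that $w_*<W_0<w<\infty$, and let $\rho$ be the exit time from $(w_*,w)$. By \eqref{eq:dW},
\[
w\,\PP(\rho\le t,\ W_\rho=w)\le\EE W_{\rho\wedge t}\le W_0+Ct .
\]
Letting $w\to\infty$, we see that $W_t$ almost surely does not reach $\infty$ in finite time before visiting $w_*$.

If the particles first met at a time $T\in(0,\infty)$, there would be a rational $s<T$ with $w_*<W_t<\infty$ on $[s,T)$. By the Markov property at time $s$, this has probability zero. Together with Lemma~\ref{lem:wellposed}, this proves part (i).

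\smallskip\noindent\textbf{Step (ii): recurrence.}
Assume that $\log(1/\eps_j)=o(j)$, and fix $p\in(1/3,2/5]$. By Corollary~\ref{cor:exit}, there is $w_0>2w_*$ such that $t(w)<\infty$ and $p(w)\le p$ for all $w\ge w_0$. Put $w_k=2^kw_0$.

If $w_k<W_0<w_{k+1}$ for some $k\geq0$, then $(w_k,w_{k+1})\subset(W_0/2,2W_0)$. So $W_t$ reaches one of these two levels after a time of finite mean. From a level $w_k$ with $k\ge1$, it moves in finite time to $w_{k+1}$ or $w_{k-1}$. The conditional probability of moving up is at most $2/5$.

Let $k_n$ be the index of the level after $n$ such moves. Then $k_n+n/5$, stopped when $k_n=0$, is a non-negative supermartingale. Hence $k_n$ reaches $0$ almost surely. Thus $\{W\le w_0\}$ is reached almost surely from every pair of distinct points. By the Markov property at integer times, it is visited at arbitrarily large times. On this set, $|x-y|\ge r_0:=e^{-w_0}/4$ by Proposition~\ref{prop:transfer}(i). This proves part (ii).

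\smallskip\noindent\textbf{Step (iii): time spent near the diagonal.}
Assume now that $\log(1/\eps_j)=O(j^\gamma)$, and let $\beta<1$ be as in Corollary~\ref{cor:exit}. Choose $p$ in Step (ii) so close to $1/3$ that
\[
\vartheta:=\frac p{1-p}\qquad\text{satisfies}\qquad2^\beta\vartheta<1 .
\]

We divide the path into episodes. An episode of level $k\ge1$ starts with $W=w_k$ and ends on hitting $w_{k-1}$ or $w_{k+1}$. The first episode starts at the first visit to $\{w_1,w_2,\dots\}$. Each later one starts at the first visit to this set at or after the end of the preceding episode.

Between episodes we have $W_t\le w_1$. Before the first episode, either $W_t\le w_1$ throughout, or $W_0>w_1$ and this initial period has finite mean by Step (ii). The first episode has level at most $k_0$, where $k_0\ge1$ is the least index with $W_0\le w_{k_0}$.

Fix $T>0$. Let $N_k$ be the number of episodes of level $k$ that start by time $T$. Among them, let $N_k^+$ end at $w_{k+1}$ and $N_k^-$ end at $w_{k-1}$. The strong Markov property gives
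\[
\EE N_k^+\le p\,\EE N_k,\qquad\EE N_k^-\ge(1-p)\,\EE N_k .
\]
Moves from $w_{k+1}$ down to $w_k$ alternate with moves from $w_k$ up to $w_{k+1}$. Therefore $N^-_{k+1}\le N_k^++\one_{\{k<k_0\}}$, and
\[
\EE N_{k+1}\le\vartheta\,\EE N_k+2\cdot\one_{\{k<k_0\}}.
\]
By induction, $\EE N_k\le\vartheta^{k-1}(\EE N_1+c(k_0))$ with a finite constant $c(k_0)$.

To bound $\EE N_1$, note that during an episode of level $1$ both the drift and the rate in \eqref{eq:dW} are bounded. The process has to move by at least $w_0$ to end the episode. By Doob's inequality, there is $t_0>0$ such that each such episode lasts at least $t_0$ with conditional probability at least $1/2$. Episodes occupy disjoint time intervals, so $\frac12t_0\,\EE N_1\le T+t_0$. We conclude that
\[
\EE N_k\le C\vartheta^k\big(T+1+c(k_0)\big),\qquad k\ge1 .
\]

Let $K\ge1$. Apart from the initial period, $W_t>w_K$ can occur only during episodes of level $k\ge K$. Each such episode has conditional mean duration at most $t(w_k)\le C2^{\beta k}$. Hence
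\[
\limsup_{T\to\infty}\frac1T\int_0^T\PP(W_t>w_K)\,\dd t\le C\sum_{k\ge K}(2^\beta\vartheta)^k\le Cw_K^{-\alpha},\qquad\alpha=-\log_2(2^\beta\vartheta)>0 .
\]
If $|X_t-Y_t|\le r$, then $W_t\ge\log(1/(4r))$. For small $r$, choose $K$ with $w_K<\log(1/(4r))\le w_{K+1}$ to obtain \eqref{eq:cesaro}. For the remaining $r<1/2$, it holds after enlarging $C$. Weak synchronisation would make the left-hand side of \eqref{eq:cesaro} equal to $1$ for every $r$, so it fails.

\smallskip\noindent\textbf{Step (iv): an invariant measure off the diagonal.}
Let $(X_0,Y_0)$ have law $\mu\otimes\mu$, independently of $B$, and put
\[
\pi_T=\frac1T\int_0^T\operatorname{Law}(X_t,Y_t)\,\dd t .
\]
Both marginals of $\pi_T$ equal $\mu$, so the family is tight on $E^2$. Let $\pi$ be a weak limit along a sequence $T\to\infty$. Its marginals are $\mu$. It is invariant by the Krylov--Bogoliubov argument, since the semigroup preserves bounded continuous functions (Lemma~\ref{lem:wellposed}).

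The bound \eqref{eq:cesaro} is uniform in the starting pair, and $X_0\ne Y_0$ almost surely. The Portmanteau theorem and the reverse Fatou lemma therefore give
\[
\pi\big(|x-y|<r\big)\le\limsup_{T\to\infty}\pi_T\big(|x-y|\le r\big)\le C\big(\log(1/r)\big)^{-\alpha}.
\]
Letting $r\to0$ yields $\pi(\Diag)=0$.
\end{proof}

\subsection{Application: an explicit domain}

\begin{corollary}\label{cor:example}
For all sufficiently large $N$, the domain $D_N$ in \eqref{eq:example} satisfies all conclusions of Theorem~\ref{thm:main}. In particular, (Q1) has an affirmative answer, and the two-point motion in $D_N$ has at least two invariant probability measures.
\end{corollary}

\begin{proof}
For $j\ge N\ge4$, take $z_j=1/j$, $d_j=1/(16j^2)$ and $\eps_j=j^{-5}$. Then
\[
z_j-z_{j+1}\ge\frac1{2j^2}\ge4d_j+4d_{j+1},\qquad 0<z_j-4d_j<z_j+4d_j<\frac13 ,
\]
so Assumption~\ref{ass:holes}(a) holds. Part (b) holds once $N\ge256/\kappa$. After renumbering the holes from $1$, we have $\log(1/\eps_j)=O(\log j)$ as $j\to\infty$, so Theorem~\ref{thm:main} applies in full. The measures $\pi$ and $\mu_\Delta$ are invariant and mutually singular.
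\end{proof}

\begin{remark}
The growth condition in Theorem~\ref{thm:main}(ii) enters only through Corollary~\ref{cor:exit}. It ensures that the number of holes of radius at least $r$ is much larger than $\log(1/r)$. We do not know whether this condition is sharp, nor whether a simply connected domain can have the property asked for in (Q1).
\end{remark}

\end{document}
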